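\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\medskip\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{\bf A short proof of ellipticity and local solvability\\
for Demailly's Hermitian-Yang-Mills system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.}
Demailly attached to any vector bundle with ample determinant a differential
system designed to produce dual Nakano positive metrics. He proved that it is
elliptic, and that its linearization is invertible when two parameters are
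large. We give short proofs of both theorems. Ellipticity follows from the signs
of the eigenvalues of a matrix in the kernel of the symbol, and invertibility
from the elimination of the trace free unknown. The ellipticity constant becomes
optimal, and the friction parameter can be any positive number.

\medskip
\noindent\textbf{Keywords.} Dual Nakano positivity, Hermitian-Yang-Mills
equation, Monge-Amp\`ere equation, elliptic system, short time existence.

\medskip
\noindent\textbf{MSC Classification 2020.} 32J25, 53C07\par}

\section*{1. Introduction}

Let $E$ be a holomorphic vector bundle of rank $r$ over a projective manifold
$X$ of dimension~$n$. In an orthonormal frame $(e_a)$, the Chern curvature of a
Hermitian metric $h$ on $E$ takes the form
\[
\Theta_{E,h}=i\sum_{j,k,a,b}c_{jkab}\,dz_j\wedge d\overline z_k\otimes
e_a^*\otimes e_b. \tag{1.1}
\]
One calls $h$ dual Nakano positive when the $nr\times nr$ Hermitian matrix
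$(c_{jkba})_{(j,a),(k,b)}$ is positive definite. Such a metric is Griffiths
positive, and so $E$ is ample. Griffiths [Gri69] asked whether every ample
bundle carries a Griffiths positive metric. To attack this question, Demailly
[Dem21] coupled a Monge-Amp\`ere equation for the above matrix with the perturbed
Hermite-Einstein equation of Uhlenbeck and Yau [UhY86]. The resulting system
depends on a time $t\in[0,1]$. Its basic properties are Theorems~2.11 and~2.17
of [Dem21]: it is elliptic, a solution that reaches $t=1$ is dual Nakano
positive, and, for large values of two parameters $\varepsilon$ and $\lambda$,
the linearization is invertible and a solution exists for small~$t$.

On curves, Murakami [Mur25], building on Pingali [Pin23], has solved the system
at $t=1$ for all ample bundles. In higher dimension this cannot always be done.
Ample bundles need not be dual Nakano positive (see [Dem22], which also extends
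the construction to other notions of positivity), and Griffiths' question itself
has recently been answered in the negative [DuX26], [OAI26]. The local theory,
on the other hand, applies to every bundle with ample determinant. It is the
subject of this note.

In [Dem21], the symbol is inverted explicitly, the norm of the inverse is
estimated, and a perturbation argument is applied. The linearization is then
shown to be coercive for a weighted inner product, by combining two G{\aa}rding
inequalities and adjusting $\varepsilon$, the weight and $\lambda$. The lower
bound imposed on $\varepsilon$ depends on the metric, while the initial metric
depends on~$\varepsilon$. For $n=1$ and $t=0$, Pingali [Pin23, Proposition~2.1]
gives a coercivity proof with $\varepsilon=1$. It relies on substituting one
equation into the other, which is special to curves.

We look only at kernels, and take the two equations one at a time. For the
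symbol, the scalar equation forces an element of the kernel to be an indefinite
matrix, and such a matrix has too large a trace free part to satisfy the other
equation. For the operator, the trace free equation bounds the gradient of the
trace free unknown by the scalar unknown, uniformly in $\varepsilon$, so that a
single scalar inequality is left. No inverse symbol, no weight and no lower bound
on $\varepsilon$ are needed. The linearization formulas and the use of $L^2$
pairings come from [Dem21], and the positivity of the linearized friction term
goes back to [UhY86]. An argument by elimination and index was used by Mandal
[Man23] for a variant of the system under the vortex ansatz.

Section~2 contains the complete proofs of both theorems. Section~3, which is not
needed for them, determines how large $\lambda$ has to be at the initial time.

\section*{2. Ellipticity and invertibility of the system}

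We assume only that $\det E$ is ample, and fix a metric $H_0$ on $E$ with
$\omega_0=\Theta_{\det E,\det H_0}>0$. For a $(1,1)$-form $\gamma$, an
endomorphism $u$ and a metric $h$, set
\[
\Lambda\gamma=\frac{\omega_0^{n-1}\wedge\gamma}{\omega_0^n},\qquad
u^\circ=u-\frac{\tr u}{r}\,\Id,\qquad
\widetilde h=H_0^{-1}h,\qquad
\widetilde h^\circ=(\det\widetilde h)^{-1/r}\,\widetilde h .
\]
Coordinates are taken $\omega_0$-orthonormal at the point considered, so that
$\Lambda(i\xi\wedge\overline\xi)=|\xi|^2/n$ for a $(1,0)$-form~$\xi$. If
$\gamma$ is $\End(E)$-valued, with coefficients $c_{jkab}$ in an arbitrary frame,
${}^T\gamma$ denotes the matrix $(c_{jkba})_{(j,a),(k,b)}$. A change of frame or
of such coordinates merely conjugates it. Given a constant $\alpha>0$, put
\[
\theta(t,h)={}^T\big(\Theta_{E,h}+(1-t)\alpha\,\omega_0\otimes\Id\big).
\]
This matrix is Hermitian in $h$-orthonormal frames, and we call $h$
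\emph{admissible at time $t$} if it is positive definite everywhere. At $t=1$
this means dual Nakano positivity. Up to a constant factor in $F$, Demailly's
system is
\begin{align*}
\det\theta(t,h)&=F(t,z,h,Dh)^r,\tag{2.1}\\
\Lambda\Theta^\circ_{E,h}&=G(t,z,h,Dh,D^2h),\tag{$2.1^\circ$}
\end{align*}
where $F>0$ and $G$ are smooth, and $G$ is trace free and $h$-Hermitian.

To linearize it at an admissible metric $h$, let $M$ be the bundle of
$h$-Hermitian endomorphisms, with the norm $|u|^2=\tr u^2$, and let
$M^\circ$ be its trace free part. We parametrize metrics as
$h_u=h(e^u\,\cdot\,,\cdot)$, where $u$ is a section of $M$. For small $u$ the
system reads $P(t,u)=0$, with
\[
P(t,u)=\Big(\tfrac1r\log\det\theta(t,h_u)-\log F,\;\;
e^{u/2}\big(\Lambda\Theta^\circ_{E,h_u}-G\big)e^{-u/2}\Big) \tag{2.2}
\]
and $F,G$ evaluated at $h_u$. The conjugation makes $P$ take its values in the
fixed bundle $\R\oplus M^\circ$, which has the same rank $r^2$ as~$M$. To the
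linearization $L=d_uP(t,0)$ it contributes only the order zero term
$\frac12[u,\Lambda\Theta^\circ_{E,h}-G]$, which vanishes if $h$ satisfies
$(2.1^\circ)$. Symbols are computed by replacing $\partial/\partial z_j$ and
$\partial/\partial\overline z_k$ with $i\xi_j$ and $i\overline\xi_k$. We write
$\eta_h(\xi):M\to M^\circ$ for the second order symbol of the linearization
of~$G$.

\head{2.3. Theorem.}\emph{Let $h$ be admissible, and assume that
\[
|\eta_h(\xi)u|\le r^{-1/2}n^{-1}|u|\qquad\text{for all $u\in M$ and $|\xi|=1$.}
\]
Then $(2.1,\,2.1^\circ)$ is a determined elliptic system at~$h$. Moreover, a
smooth family of solutions $h_t$ that is admissible at $t=0$ remains admissible.
If it is defined on $[0,1]$, then $h_1$ is dual Nakano positive.}

\medskip
This contains [Dem21, Theorem~2.11], where the Hilbert-Schmidt norm of
$\eta_h(\xi)$ is required to be at most the smaller constant
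$(r^2+1)^{-1/2}n^{-1}$.

\pf Let $\partial$ be the $(1,0)$-part of the Chern connection induced by $h$ on
$\End(E)$. Since $\Theta_{E,h_u}=\Theta_{E,h}+i\db(e^{-u}\partial e^u)$, the
variation of the curvature is $i\db\partial u$. That of
$\frac1r\log\det\theta$ is therefore $S(i\db\partial u)$, where
$S(\gamma)=\frac1r\tr(\theta^{-1}\,{}^T\gamma)$. We have
\[
S(i\xi\wedge\overline\xi\otimes u)>0\qquad
\text{if $\xi\ne0$, $u\ge0$, $u\ne0$,} \tag{2.4}
\]
because $\theta^{-1}$ is positive definite and
${}^T(i\xi\wedge\overline\xi\otimes u)=(\xi_j\overline\xi_k)\otimes u$ is
semipositive and nonzero. The symbol of $L$ is
\[
u\longmapsto\Big(S(i\xi\wedge\overline\xi\otimes u),\;
\tfrac1n|\xi|^2u^\circ-\eta_h(\xi)u\Big). \tag{2.5}
\]
Suppose that it kills some $u\neq0$, with $|\xi|=1$. By (2.4), $u$ has
eigenvalues of both signs, hence at most $r-1$ of each sign. The Cauchy-Schwarz
inequality gives $(\tr u)^2<(r-1)|u|^2$, so
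\[
|u^\circ|^2=|u|^2-\tfrac1r(\tr u)^2>\tfrac1r|u|^2 .
\]
But $|u^\circ|=n\,|\eta_h(\xi)u|\le r^{-1/2}|u|$, a contradiction. The symbol is
thus injective, and bijective by equality of ranks. Finally, along a family of
solutions, (2.1) prevents the eigenvalues of $\theta(t,h_t)$ from crossing~$0$.
\eop

We now specialize to the right hand sides chosen in [Dem21]. For parameters
$\varepsilon>0$, $\lambda\ge0$, $\mu\in\R$ and a smooth function $a_0>0$, the
system becomes
\begin{align*}
\big(\det\theta(t,h)\big)^{1/r}&=(\det\widetilde h)^{-\lambda}\,a_0,\tag{2.6}\\
\Lambda\Theta^\circ_{E,h}&=-\varepsilon\,(\det\widetilde h)^{-\mu}\,
\log\widetilde h^\circ.\tag{$2.6^\circ$}
\end{align*}
The initial data are also those of [Dem21]. By [UhY86, Theorem~3.1], for each
$\varepsilon>0$ there is a smooth metric $h_0$ with
\[
\Lambda\Theta_{E,h_0}=\tfrac1r\,\Id-\varepsilon\log\widetilde h_0. \tag{2.7}
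\]
The trace of (2.7) says that $\varphi=\log\det\widetilde h_0$ satisfies
$\Lambda i\db\partial\varphi+\varepsilon\varphi=0$, so $\varphi=0$ by the maximum
principle. Take $\alpha$ so large that $h_0$ is admissible at $t=0$, and
$a_0=(\det\theta(0,h_0))^{1/r}$. Then $h_0$ solves $(2.6,\,2.6^\circ)$ at $t=0$
for all $\lambda$ and~$\mu$.

Besides the implicit function theorem, we use two textbook facts about second
order systems on a compact manifold ([Bes87, Appendix], [Mor66, Chapter~6]). A
linear elliptic system with smooth coefficients is Fredholm from
$C^{k+2,\delta}$ to $C^{k,\delta}$ ($k\ge0$, $0<\delta<1$), and its index is
invariant under elliptic deformations and zero in the self-adjoint case. A
$C^{2,\delta}$ solution of a smooth nonlinear system is smooth, provided the
system is elliptic at that solution.

\head{2.8. Theorem.}(a) \emph{To each metric $h$ admissible at time $t$ one can
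attach a constant $\lambda_0(t,h)$, independent of $\varepsilon$ and $\mu$, with
the following property. If $h$ satisfies $(2.6^\circ)$ for some $\varepsilon>0$
and $\mu\in\R$, and if $\lambda\ge\lambda_0(t,h)(1+\mu^2)$, then the
linearization of $(2.6,\,2.6^\circ)$ at $h$ is an elliptic isomorphism}
\[
L:C^{k+2,\delta}(X,M)\longrightarrow C^{k,\delta}(X,\R\oplus M^\circ).
\]
(b) \emph{For all $\varepsilon>0$, $\mu\in\R$ and
$\lambda\ge\lambda_0(0,h_0)(1+\mu^2)$, the metric $h_0$ extends to a smooth
family of admissible solutions $h_t$ on some interval $[0,t_0)$, $t_0>0$.}

\medskip
This is [Dem21, Theorem~2.17] without the hypothesis that $\varepsilon$ is large.

\pf (a) Write $u=\tau\,\Id+v$ with $v\in M^\circ$. Here $\eta_h=0$, so in the
variables $(\tau,v)$ the symbol (2.5) is triangular with positive diagonal. The
segment joining $L$ to the connection Laplacian of $\R\oplus M^\circ$ therefore
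consists of elliptic operators. Hence $L$ has index $0$, and it suffices to show
that it is injective.

Put $g=\widetilde h^\circ$, $\ell=\log g$ and
$\rho=\varepsilon(\det\widetilde h)^{-\mu}>0$. Passing from $h$ to $h_u$
multiplies $\det\widetilde h$ by $e^{r\tau}$ and changes $g$ into $ge^v$. Thus
$Lu=0$ means
\begin{align*}
S(i\db\partial u)+r\lambda\tau&=0,\tag{2.9}\\
\Lambda i\db\partial v+\rho\,(\Psi v-r\mu\tau\ell)&=0,\tag{$2.9^\circ$}
\end{align*}
where $\Psi v$ is the variation of $\log(ge^v)$. At a given point, choose an
$h$-orthonormal basis in which $g=\diag(g_a)$ and $\ell=\diag(\ell_a)$.
Differentiating $\log g=\int_0^\infty\big((1+s)^{-1}-(g+s)^{-1}\big)ds$ in the
direction $gv$ gives
\[
(\Psi v)_{ab}=\psi_{ab}v_{ab},\qquad
\psi_{ab}=\int_0^\infty\frac{g_a\,ds}{(g_a+s)(g_b+s)}>0,\qquad\psi_{aa}=1.
\]

We first eliminate $v$. Multiply $(2.9^\circ)$ by $v$, take the trace and
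integrate. As $d\omega_0=0$ and $\db v=(\partial v)^*$, Stokes' formula yields,
with $L^2$ norms taken for the measure $\omega_0^n$,
\[
\frac1n\|\partial v\|^2+\int_X\rho\,\Big(\sum_{a,b}\psi_{ab}|v_{ab}|^2
-r\mu\tau\sum_a\ell_av_{aa}\Big)\,\omega_0^n=0. \tag{2.10}
\]
The expression in parentheses is at least
$\sum_a(v_{aa}^2-r\mu\tau\ell_av_{aa})\ge-\frac14r^2\mu^2\tau^2|\ell|^2$.
Since $\rho\ell=-\Lambda\Theta^\circ_{E,h}$ by $(2.6^\circ)$, we obtain
\[
\|\partial v\|^2\le\kappa\,\mu^2\|\tau\|^2,\qquad
\kappa=\frac{nr^2}4\,\sup_X\,|\Lambda\Theta^\circ_{E,h}|\,|\ell|, \tag{2.11}
\]
and $\kappa$ depends on $h$ alone.

For the scalar equation, apply $S$ to the identity
\[
\tau\,i\db\partial u=i\partial\tau\wedge\db\tau\otimes\Id
+i\partial v\wedge\db\tau+i\db(\tau\,\partial u)
\]
and integrate. Let $x=\|\partial\tau\|$ and
$y=(\|\tau\|^2+\|\partial v\|^2)^{1/2}$. By (2.4), the first term contributes at
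least $cx^2$, with $c>0$. The second is $O(xy)$. In the third, an integration by
parts moves $\db$ onto the smooth coefficients of $S$, leaving
$O(\|\tau\|\,\|\partial u\|)=O(y(x+y))$. Hence, for every $u$ of class $C^2$,
\[
-\int_X\tau\,S(i\db\partial u)\,\omega_0^n\le-cx^2+Cy(x+y)\le C_0\,y^2,
\tag{2.12}
\]
where $C>0$ and $C_0=C+C^2/(4c)$ depend only on $(t,h)$. When $Lu=0$, relations
(2.9), (2.12) and (2.11) give
\[
r\lambda\|\tau\|^2\le C_0(1+\kappa\mu^2)\|\tau\|^2 .
\]
With $\lambda_0=C_0(2+\kappa)$, this forces $\tau=0$. Then (2.10) forces $v=0$.

(b) Take $h=h_0$ in (2.2). The map $P$ is smooth from a neighborhood of $(0,0)$
in $\R\times C^{2,\delta}$ to $C^{0,\delta}$, and $P(0,0)=0$. By (a) and the
implicit function theorem, there is a curve $u_t$ of zeros of $P$ with $u_0=0$.
For small $t$, the corresponding metrics are admissible and $d_uP(t,u_t)$ is
still elliptic and invertible. Each $u_t$ is then smooth, and the implicit
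function theorem in every $C^{k+2,\delta}$ gives smoothness in $(t,z)$.
\eop

\head{2.13. Remarks.}(a) The proof of 2.8\,(a) also works at an admissible metric
that does not satisfy $(2.6^\circ)$, with
$\kappa=\frac14nr^2\sup_X\rho|\ell|^2$. Indeed, the extra term in $(2.9^\circ)$
is a commutator $\frac12[v,p]$, and $\tr([v,p]v)=0$.

\smallskip\noindent
(b) When $\mu=0$, every $\lambda>0$ is allowed: (2.10) gives $v=0$, and the
maximum principle applied to (2.9) gives $\tau=0$.

\smallskip\noindent
(c) For $r\ge2$, no constant larger than $r^{-1/2}n^{-1}$ makes (2.5) invertible
for all $\theta>0$. For $s>0$, take
\[
\theta=\Id_n\otimes\diag\Big(1,\dots,1,\frac s{r-1}\Big),\quad
u=\diag(1,\dots,1,-s),\quad
\eta(\xi)w=\frac{|\xi|^2\tr(wu)}{n|u|^2}\,u^\circ .
\]
Then $u$ lies in the kernel of (2.5). For $|\xi|=1$, the operator and
Hilbert-Schmidt norms of $\eta(\xi)$ both equal $|u^\circ|/(n|u|)$, which tends
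to $r^{-1/2}n^{-1}$ as $s\to0$.

\section*{3. The range of the parameter $\lambda$ at the initial time}

The metric $h_0$ does not depend on $\lambda$ or $\mu$, and this allows a more
precise description of the values for which the system can be started.

\head{3.1. Proposition.}\emph{Fix $\varepsilon$, $h_0$ and $\alpha$. There is a
constant $C$ such that, for each $\mu\in\R$, the set of $\lambda\ge0$ for which
the linearization at $(0,h_0)$ fails to be invertible is finite and contained in
$[0,C(1+|\mu|)]$. For every other $\lambda\ge0$, the conclusion of
{\rm 2.8\,(b)} holds.}

\pf Here $\rho=\varepsilon$. The elliptic operator
$A=\Lambda i\db\partial+\varepsilon\Psi$ on $M^\circ$ does not depend on $\mu$,
and is injective by (2.10) with $\tau=0$. The $L^2$ elliptic estimate therefore
gives $\|v\|_{W^{2,2}}\le C_1\|Av\|$. If $Lu=0$, then
$Av=r\varepsilon\mu\tau\ell$, whence
$\|S(i\db\partial v)\|\le C_2|\mu|\,\|\tau\|$. Multiplying (2.9) by $\tau$ and
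applying (2.12) to $\tau\,\Id$, we get
\[
r\lambda\|\tau\|^2\le(C_0+C_2|\mu|)\|\tau\|^2 .
\]
So $L=L_\lambda$ is injective, hence invertible, when $r\lambda>C_0+C_2|\mu|$.
Fix such a value $\lambda_1$ and put $Ku=L_{\lambda_1}^{-1}(\tr u,0)$. This is a
compact operator on $C^{2,\delta}(X,M)$, and
$L_\lambda=L_{\lambda_1}(\Id-(\lambda_1-\lambda)K)$. A singular value
$\lambda\in[0,\lambda_1)$ produces an eigenvalue
$(\lambda_1-\lambda)^{-1}\ge\lambda_1^{-1}$ of $K$, and there are only finitely
many of these. The last assertion follows as in 2.8\,(b).
\eop

\head{3.2. Remark.}The linear growth in $|\mu|$ cannot be improved. Let $X$ be a
curve and $E$ the sum of two line bundles of distinct positive degrees. With
$J=\diag(1,-1)$, choose a split metric $H_0$ such that
$\Theta_{E,H_0}=\omega_0\otimes(\frac12\Id+mJ)$ for a constant $m\ne0$. Then
$h_0=H_0e^{-mJ/\varepsilon}$ solves (2.7), and $\theta=\diag(p,q)$ with
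$p,q=\frac12+\alpha\pm m$. Let $f\neq0$ be a real function with
$\Lambda i\db\partial f=sf$, $s>0$. The section $u=f\,(\Id+wJ)$ satisfies
$(2.9,\,2.9^\circ)$ when
\[
w=-\frac{2m\mu}{s+\varepsilon},\qquad
\lambda=-\frac s{4pq}\Big(1+2\alpha+\frac{4m^2\mu}{s+\varepsilon}\Big).
\]
As $\mu\to-\infty$, this singular value of $\lambda$ is asymptotic to a positive
multiple of~$|\mu|$.

\end{document}
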